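\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\\}
\newenvironment{remark}{{\vskip 1ex\bf Remark.}}{\\}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}

\title{{\bf Totally geodesic paraconformal structures, Cartan invariants and Veronese webs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every totally geodesic paraconformal structure of dimension at least five is locally a Veronese web. This fails in dimension four. An ordinary differential equation of order $k+1\geq5$ with vanishing W\"unschmann invariants defines such a structure if and only if it satisfies two scalar conditions, whereas the known criterion consists of $k$ conditions. In particular, a conjecture of Kry\'nski holds in a stronger form. We also solve the corresponding contact problem in all orders greater than five. One invariant decides whether an equation is contact equivalent to the equation of a Veronese web, except in orders seven and nine, where a second one is needed.
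\end{abstract}

\section{Introduction}
A manifold $M$ of dimension $k+1$ carries a paraconformal structure, also called a $GL(2,\R)$-structure, when its tangent spaces are identified with spaces of binary forms of degree $k$. The main examples are the solution spaces of ordinary differential equations (ODEs)
$$
x^{(k+1)}=F(t,x,x',\ldots,x^{(k)})\eqno{(F)}
$$
with vanishing W\"unschmann invariants \cite{B,Db2,DT,GN}. The solutions through a point of the $(t,x)$-plane form a hypersurface in $M$. The structure is \emph{totally geodesic} if all these hypersurfaces are totally geodesic for some $GL(2,\R)$-connection. For $k=1$ and $k=2$ this leads to projective surfaces and to Einstein-Weyl spaces, and in both cases Cartan found a single obstruction \cite{C1,C2}.

Higher orders were studied by Kry\'nski \cite{K}. Let $t,x_0,\ldots,x_k$ be the coordinates on the jet space $J^k(\R,\R)$, let $\partial_i=\partial/\partial x_i$, and let $X_F$ be the total derivative. Put
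\begin{equation}\label{eq_K}
K=\partial_{k-1}F-\frac k2X_F(\partial_kF)+\frac{k}{2(k+1)}(\partial_kF)^2,\qquad V_i=\ad_{X_F}^i(g\partial_k),
\end{equation}
where $g\neq0$ solves $(k+1)X_F(g)=g\,\partial_kF$. In \cite{K} these objects are denoted by $(-1)^kK_{k-1}$ and $V^{(i)}$. For $k\geq4$ the criterion of \cite[Theorem 9.1]{K} consists of the W\"unschmann condition, the equations
\begin{equation}\label{eq_old}
V_0(K)=V_1(K)=\cdots=V_{k-4}(K)=0,
\end{equation}
and three further equations of higher order. It is conjectured there that the last two of the three are redundant. The same paper shows that the Veronese webs of Gelfand and Zakharevich \cite{GZ} give examples in all dimensions. Ferapontov and Kruglikov \cite{FK} later obtained many four-dimensional examples from dispersionless hierarchies. In higher dimensions they found totally geodesic connections only for linearly degenerate hierarchies, and they noted that the dKP and Adler-Shabat hierarchies do not admit them.

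Our first result, Theorem \ref{thm_rigid}, explains this observation: in dimensions greater than four there are no totally geodesic structures other than Veronese webs. Hence all of them are described by one integrable system (Corollary \ref{cor_hirota}).

Our main result is Theorem \ref{thm_main}. It states that, for every $k\geq4$ and under the W\"unschmann condition, the structure is totally geodesic if and only if
\begin{equation}\label{eq_new}
V_0(K)=V_{k-4}(K)=0,
\end{equation}
and that this happens exactly when a point transformation reduces $K$ to zero. Thus all three equations of higher order are redundant, and so are all the intermediate equations in \eqref{eq_old}. The conjecture itself is settled in Section \ref{sec_con} by a linear argument. The reduction to \eqref{eq_new} depends on the non-linear identities of Section \ref{sec_bianchi}. Orders seven, eight and nine require separate arguments, given in Sections \ref{sec_7}--\ref{sec_9}.

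Section \ref{sec_webs} concerns contact transformations. Theorem \ref{thm_contact} says that for $k\geq5$, $k\neq6,8$, the equation $V_0(K)=0$ alone characterises the paraconformal structures that come from Veronese webs. The function $\partial_kK$ is a multiple of one of Doubrov's contact invariants \cite{Db1}, denoted by $\mathcal A_3$ in \cite{KT}. Section \ref{sec_ex} contains examples. They show in particular that the two exceptions really occur.

All objects are smooth and all statements are local.

\section{Paraconformal connections}
We use the cotangent description, as in \cite{FK}, and work with forms on $M$ that depend on a parameter $\lambda$. A prime denotes $\partial_\lambda$, and the exterior derivative of such a form is taken with $\lambda$ fixed. For a form $\xi$ we write
$$
\xi_r=\frac1{r!}\,\partial_\lambda^r\xi\quad(r\geq0),\qquad \xi_r=0\quad(r<0).
$$
A paraconformal structure is given by a one-form $\omega$, polynomial of degree $k$ in $\lambda$, such that $\omega_0,\ldots,\omega_k$ is a coframe. We call the pair $(\lambda,\omega)$ a \emph{gauge}. Any other gauge of the same structure is given by
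$$
\lambda=\frac{g_1\tilde\lambda+g_2}{g_3\tilde\lambda+g_4},\qquad \tilde\omega=h\,(g_3\tilde\lambda+g_4)^k\omega,
$$
where $g_i$ and $h$ are functions on $M$. Let $e_0,\ldots,e_k$ be the frame dual to $\omega_0,\ldots,\omega_k$. Then $e_m'=-me_{m-1}$, so any one-form $\xi$ satisfies
\begin{equation}\label{eq_der}
\xi_r(e_m)'=(r+1)\xi_{r+1}(e_m)-m\,\xi_r(e_{m-1}).
\end{equation}
We write $E_m$ for the value of $e_m$ at $\lambda=0$. Thus $\omega(E_m)=\lambda^m$.

The hyperplanes $\ker\omega$ are the \emph{$\alpha$-planes}. A hypersurface $\Sigma$ is an \emph{$\alpha$-submanifold} if $T\Sigma=\ker\omega(\lambda)$ for some function $\lambda$ on $\Sigma$. If $\omega\wedge d\omega=0$, then the foliations $\ker\omega$ with $\lambda$ constant form a \emph{Veronese web}. A structure that has such a gauge is \emph{of Veronese type}.

The algebra $\mathfrak{gl}(2,\R)$ acts on polynomials of degree at most $k$ by the operators $1$, $\partial_\lambda$, $\lambda\partial_\lambda$ and $\lambda^2\partial_\lambda-k\lambda$. Hence the $GL(2,\R)$-connections, also called \emph{paraconformal}, are given by
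$$
\nabla\omega=-\Gamma\otimes\omega'-(\alpha-k\lambda\Gamma_2)\otimes\omega.
$$
Here $\alpha$ is any one-form on $M$, and $\Gamma$ is any \emph{quadratic} one-form, by which we mean a polynomial of degree at most two in $\lambda$. The equation $d\lambda=\Gamma$ describes the parallel transport of $\alpha$-planes. Its curvature
$$
R=d\Gamma+\Gamma\wedge\Gamma'
$$
is again quadratic.

\begin{lemma}\label{lem_tg}
An $\alpha$-submanifold $\Sigma$ is totally geodesic if and only if $d\lambda=\Gamma$ on $T\Sigma$.
\end{lemma}
\begin{proof}
Let $Y,Z$ be tangent to $\Sigma$. Differentiation of $\omega(Z)=0$ gives
$\omega(\nabla_YZ)=-(d\lambda-\Gamma)(Y)\,\omega'(Z)$. Since $\omega'\neq0$ on $T\Sigma$, this bilinear form vanishes exactly when $d\lambda=\Gamma$. The same is true of its symmetric part.
\end{proof}

\begin{lemma}\label{lem_flat}
Let $\Gamma$ be quadratic, with $R=0$ and $(d\omega+\Gamma\wedge\omega')\wedge\omega=0$. Then there is a gauge in which $\tilde\omega\wedge d\tilde\omega=0$ and $d\tilde\lambda$ is proportional to $d\lambda-\Gamma$.
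\end{lemma}
\begin{proof}
The equation $d\lambda=\Gamma$ is completely integrable. Let $\tilde\lambda$ be its first integral that equals $\lambda$ over a chosen point of $M$. As the equation is of Riccati type, $\tilde\lambda$ is a M\"obius function of $\lambda$. On a level set of $\tilde\lambda$ the differential of $\omega$ is $d\omega+\Gamma\wedge\omega'$, so $\omega$ is integrable there.
\end{proof}

\begin{theorem}\label{thm_rigid}
Let $\dim M\geq5$ and let $\nabla$ be a paraconformal connection. Assume that every $\alpha$-plane with $\lambda$ in some open interval is tangent to a totally geodesic $\alpha$-submanifold. Then there is a gauge in which $\omega\wedge d\omega=0$ and $\Gamma=0$. The totally geodesic $\alpha$-submanifolds are the leaves of this Veronese web.
\end{theorem}
\begin{proof}
The forms $\omega$ and $d\lambda-\Gamma$ vanish on a totally geodesic $\alpha$-submanifold, and so do their differentials. Therefore
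$$
(d\omega+\Gamma\wedge\omega')\wedge\omega=0,\qquad R\wedge\omega=0.
$$
These identities are polynomial, so they hold for all $\lambda$. Thus $R=\omega\wedge G$, where $G=R(E_0,\cdot)$ is polynomial. The vectors $Y_m=E_{m+1}-\lambda E_m$ span $\ker\omega$, and
$$
R(E_k,Y_m)=\lambda^kG(Y_m).
$$
The left hand side has degree at most $3<k$. Hence $G(Y_m)=0$ for all $m$, and $R=0$. It remains to apply Lemmas \ref{lem_flat} and \ref{lem_tg}.
\end{proof}

\section{ODEs and structure equations}
Let $M$ be the solution space of $(F)$ and let $x(p,t)$, $p\in M$, be the general solution. In the coordinates $(p,t)$ on $J^k(\R,\R)$ we have $X_F=\partial_t$. We identify vectors tangent to a level set of $t$ with their projections to $M$.

The W\"unschmann condition holds if and only if the linearisation of $(F)$ along each solution can be reduced to $y^{(k+1)}=0$ by changing the independent variable and rescaling the dependent one \cite{Db2,DT}. Equivalently, there are functions $\lambda(p,t)$ and $\mu(p,t)$, with $\partial_t\lambda>0$ and $\mu\neq0$, such that
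\begin{equation}\label{eq_wun}
dx|_{t=\mathrm{const}}=\mu\,\omega(\lambda)
\end{equation}
for a paraconformal structure $\omega$. This is the canonical structure on $M$. From now on we assume \eqref{eq_wun}.

We pass to the coordinates $(p,\lambda)$, so that $t=t(p,\lambda)$, and put
$$
\phi=-\frac{dt|_{\lambda=\mathrm{const}}}{t'},\qquad \eta=\frac{t''}{t'},\qquad \psi_m=\phi_3(e_m).
$$
The level sets of $t$ are the integral manifolds of $d\lambda=\phi$, and on each of them $\omega$ is proportional to an exact form. Hence
\begin{equation}\label{eq_str}
d\phi+\phi\wedge\phi'=0,\qquad d\omega=\omega'\wedge\phi+\omega\wedge\chi
\end{equation}
for some one-form $\chi$. The level sets of $(t,x_0)$ project to $\alpha$-submanifolds, which we call the \emph{hypersurfaces of $(F)$}.

\begin{definition}[\cite{K}]
The equation $(F)$ admits a \emph{totally geodesic paraconformal connection} if some paraconformal connection makes all the hypersurfaces of $(F)$ totally geodesic.
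\end{definition}

This property is invariant under point transformations. By Lemma \ref{lem_tg}, it means that $\phi$ is congruent to a quadratic form modulo $\omega$. We say that $K$ has \emph{order at most $j$} if it depends on $t,x_0,\ldots,x_j$ only.

\begin{lemma}\label{lem_K}
On the level sets of $t$ we have $dK=-3\binom{k+2}{3}(t')^{-2}\phi_3$. Moreover, up to a common non-zero factor which is a function on $M$, we have $V_j=(t')^{k/2-j}U_j$, where
\begin{equation}\label{eq_U}
U_0=e_k,\qquad U_{j+1}=U_j'+(k/2-j)\,\eta\,U_j.
\end{equation}
In particular, $K$ has order at most $j$ if and only if $\psi_m=0$ for $m>j$, and if and only if $V_i(K)=0$ for $i<k-j$.
\end{lemma}
\begin{proof}
The linearised equation $y^{(k+1)}=\sum\partial_iF\,y^{(i)}$ has the solutions $\mu\lambda^i$, $0\leq i\leq k$. The function $-K$ is the coefficient of $y^{(k-1)}$ in its semi-canonical form. The classical transformation law of this coefficient \cite{W} gives
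\begin{equation}\label{eq_schwarz}
K=-\frac12\binom{k+2}{3}\{\lambda,t\},
\end{equation}
where the braces denote the Schwarzian derivative. A displacement $Y\in T_pM$ with $t$ fixed varies $\lambda$ by $\phi(Y)$. By the chain rule for the Schwarzian, it varies $\{\lambda,t\}$ by $(\partial_t\lambda)^2\phi'''(Y)$. This proves the first formula.

By \eqref{eq_wun}, on the level sets of $t$ the forms $dx_0,\ldots,dx_j$ and $\omega_0,\ldots,\omega_j$ have the same span, and $\partial_k=(t')^ke_k/(k!\mu)$. The Wronskian of the functions $\mu\lambda^i$ is a constant multiple of $(\mu(t')^{-k/2})^{k+1}$, and its logarithmic derivative is $\partial_kF$. So we can take $g=k!\mu(t')^{-k/2}$. Finally, $\ad_{X_F}$ acts as $(t')^{-1}\partial_\lambda$.
\end{proof}

We now exploit the fact that $d\omega$ has degree at most $k$. For two sequences $f_m,g_m$, $0\leq m\leq k$, put
$$
\langle m,n\rangle=mf_n-nf_m+g_n-g_m.
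$$
This expression vanishes identically for sequences of the form
\begin{equation}\label{eq_triv}
f_m=mc+a,\qquad g_m=ma+\tau.
\end{equation}

\begin{lemma}\label{lem_alg}
Let $l\leq k-2$, and assume that $\langle m,n\rangle=0$ whenever $m+n>k+l$. Then there are $c,a,\tau$ such that \eqref{eq_triv} holds for $m\geq l+2$ and gives the correct value of $kf_m+g_m$ for $m=l+1$. They are unique if we require $c=0$ in the case $l=k-2$.
\end{lemma}
\begin{proof}
Subtracting a sequence \eqref{eq_triv}, we can achieve $f_k=g_k=0$ and, if $l\leq k-3$, also $f_{k-1}=0$. This determines $c,a,\tau$. Now $\langle m,k\rangle=0$ gives $kf_m+g_m=0$ for $m\geq l+1$, which settles the case $l=k-2$. If $l\leq k-3$, then $g_{k-1}=0$, and $\langle m,k-1\rangle=0$ gives $(k-1)f_m+g_m=0$ for $m\geq l+2$. So $f_m=g_m=0$ for these $m$.
\end{proof}

The second equation in \eqref{eq_str} implies $d\omega_s=\sum_i\omega_i\wedge(i\phi_{s-i+1}+\chi_{s-i})$. In other words,
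\begin{equation}\label{eq_tor}
d\omega_{m+n-l}(e_m,e_n)=\langle m,n\rangle,\qquad\text{where}\quad f_m=\phi_{m-l+1}(e_m),\quad g_m=\chi_{m-l}(e_m).
\end{equation}

\begin{lemma}\label{lem_nf}
There are unique functions $c_l,a_l,\tau_l$ of $(p,\lambda)$, $l\in\Z$, with $c_l=0$ for $l\geq k-2$, $a_l=0$ for $l\geq k-1$ and $\tau_l=0$ for $l\geq k$, such that the one-forms defined for $r\geq0$ by
$$
\bar\phi_r(e_m)=mc_{m-r+1}+a_{m-r+1},\qquad \bar\chi_r(e_m)=ma_{m-r}+\tau_{m-r}
$$
satisfy
$$
\phi_r=\bar\phi_r\quad(r\geq3),\qquad \chi_r=\bar\chi_r\quad(r\geq2),\qquad k\phi_2+\chi_1=k\bar\phi_2+\bar\chi_1.
$$
\end{lemma}
\begin{proof}
Since $\omega_s=0$ for $s>k$, Lemma \ref{lem_alg} applies to \eqref{eq_tor} for each $l\leq k-2$. The only remaining requirement is $\tau_{k-1}=(k\phi_2+\chi_1)(e_k)$, and we take it as a definition.
\end{proof}

In particular $\psi_m=mc_{m-2}+a_{m-2}$ and $\psi_k=a_{k-2}$. For $m\geq l+2$, formula \eqref{eq_der} gives
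\begin{equation}\label{eq_rec0}
\begin{aligned}
(mc_l+a_l)'&=-(l-3)mc_{l-1}-(l-2)a_{l-1},\\
(ma_l+\tau_l)'&=-(l-2)ma_{l-1}-(l-1)\tau_{l-1}.
\end{aligned}
\end{equation}
Comparing $m=k-1$ with $m=k$ we obtain, for $l\leq k-3$,
\begin{equation}\label{eq_rec}
c_l'=-(l-3)c_{l-1},\qquad a_l'=-(l-2)a_{l-1},\qquad \tau_l'=-(l-1)\tau_{l-1}.
\end{equation}

\section{Existence of connections}\label{sec_con}

\begin{lemma}\label{lem_A}
If $k\geq5$ and $\psi_k=0$, then $(k-4)a_l=-k(l-2)c_l$ for all $l\geq2$.
\end{lemma}
\begin{proof}
Let $A_l=(k-4)a_l+k(l-2)c_l$. Clearly $A_l=0$ for $l\geq k-2$. By \eqref{eq_rec0}, $A_{k-3}=-\psi_k'=0$. By \eqref{eq_rec}, $A_l'=-(l-2)A_{l-1}$ for $l\leq k-3$, and we descend to $l=2$.
\end{proof}

\begin{proposition}\label{prop_lin}
Let $k\geq4$. Assume that $V_0(K)=0$ and, if $k\geq6$, that $V_1(K)=0$. Then $c_l=0$ for $l\geq3$, $a_l=0$ for $l\geq2$, and $K$ has order at most $4$. The form
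\begin{equation}\label{eq_Gamma}
\Gamma=\phi-c_2\omega'-a_1\omega
\end{equation}
is quadratic, with $\Gamma_r=\phi_r-\bar\phi_r$. Moreover $\psi_4=4c_2$.
\end{proposition}
\begin{proof}
If $k\geq6$, then Lemma \ref{lem_A} gives $0=(k-4)\psi_{k-1}=4c_{k-3}$, so $c_l=0$ for $l\geq3$ by \eqref{eq_rec}. For $k=4,5$ this holds by definition. Next, $a_l=0$ for $l\geq2$. This follows from Lemma \ref{lem_A} if $k\geq5$, and from $a_2=\psi_4$ if $k=4$. Hence $\psi_m=0$ for $m\geq5$, and $\psi_4=4c_2$.

Formula \eqref{eq_rec0} with $m=4$ and $l=2$ gives $c_2'=c_1$. Together with \eqref{eq_rec} this yields $\partial_\lambda^jc_2=j!\,c_{2-j}$ and $\partial_\lambda^ja_1=j!\,a_{1-j}$. By the Leibniz rule,
$$
(c_2\omega'+a_1\omega)_r(e_m)=mc_{m-r+1}+a_{m-r+1}=\bar\phi_r(e_m).
$$
So $\Gamma_r=\phi_r-\bar\phi_r$, and $\Gamma_3=0$ by Lemma \ref{lem_nf}.
\end{proof}

\begin{theorem}\label{thm_conj}
An ODE of order $k+1\geq5$ satisfying the W\"unschmann condition admits a totally geodesic paraconformal connection if and only if $K$ has order at most $3$, that is, if and only if \eqref{eq_old} holds.
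\end{theorem}
\begin{proof}
If $\phi=\Gamma+b\omega$ with $\Gamma$ quadratic, then $\phi_3$ is a combination of $\omega_0,\ldots,\omega_3$. Conversely, if $K$ has order at most $3$, then Proposition \ref{prop_lin} applies and $c_2=0$. Thus $\phi\equiv\Gamma$ modulo $\omega$.
\end{proof}

\begin{remark}
The three further equations in \cite[Theorem 9.1]{K} are derived there as necessary conditions for the existence of the connection. By Theorem \ref{thm_conj}, every such condition follows from \eqref{eq_old} and the W\"unschmann condition. This proves the conjecture. We do not use the printed form of these equations, in which some signs appear to be misprinted.
\end{remark}

\section{Bianchi identities}\label{sec_bianchi}
We call a point $(p,0)$ \emph{normal} for a given gauge if $\phi_r=\bar\phi_r$ and $\chi_r=\bar\chi_r$ at this point for all $r\geq0$.

\begin{lemma}\label{lem_normal}
Any point $(p,0)$ becomes normal after a change of gauge that is the identity over $p$. The change preserves the functions $c_l,a_l,\tau_l,\eta$ over $p$.
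\end{lemma}
\begin{proof}
Take
$$
\lambda=\frac{\epsilon_0+(1+\epsilon_1)\tilde\lambda}{1-\epsilon_2\tilde\lambda},\qquad\tilde\omega=(1+\epsilon_3)(1-\epsilon_2\tilde\lambda)^k\omega,
$$
where the functions $\epsilon_i$ vanish at $p$. Over $p$ we get $\tilde\phi=\phi-d\epsilon_0-\lambda d\epsilon_1-\lambda^2d\epsilon_2$, and we can take $\tilde\chi=\chi-d\epsilon_3+k\lambda d\epsilon_2$. The forms that determine $c_l,a_l,\tau_l$ in Lemma \ref{lem_nf} are unchanged, while $\phi_0,\phi_1,\phi_2,\chi_0$ can be given any values at $(p,0)$. Once $\phi_2=\bar\phi_2$, we also have $\chi_1=\bar\chi_1$.
\end{proof}

We can always translate $\lambda$ by a constant. Therefore \emph{an algebraic relation between these functions and their $\lambda$-derivatives that holds at all normal points of all gauges holds everywhere, in every gauge}.

In the rest of this section and in Sections \ref{sec_7}--\ref{sec_9} we assume that $k\geq6$ and $V_0(K)=0$. Put
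$$
v_i=e_{k-i},\qquad B_i=\frac{c_{k-3-i}}{k-4},\qquad T_i=\tau_{k-1-i},
$$
so that $B_i=T_i=0$ for $i<0$. By Lemma \ref{lem_A},
\begin{equation}\label{eq_B}
\bar\phi_r(v_j)=\big((r-3)k+4j\big)B_{r+j-4}\qquad\text{for } r+j\leq k-1.
\end{equation}
In particular $\psi_{k-1}=4B_0$, so $V_1(K)$ is a non-zero multiple of $B_0$. For $i=0,1$ we have $T_i=(k\phi_2+\chi_1)(v_i)$, and also $T_1=\chi_2(v_0)$. Thus \eqref{eq_rec} and \eqref{eq_der} give
\begin{equation}\label{eq_BT}
B_i'=-(k-6-i)B_{i+1}\quad(i\geq0),\qquad T_0'=-(k-2)T_1.
\end{equation}

Consider a normal point, and let $k-3\leq m<n$. The expression \eqref{eq_tor} vanishes for $l\leq m$ by \eqref{eq_triv}. For $l>m$ we have $c_l=a_l=0$, so it equals $\tau_l$ if $l\leq n$ and vanishes otherwise. Hence the brackets on $M$ are
$$
[v_0,v_1]=0,\qquad [v_0,v_2]=T_0v_1,\qquad [v_1,v_2]=T_0v_2,
$$
$$
[v_0,v_3]=T_0v_2+T_1v_1,\qquad [v_1,v_3]=T_0v_3+T_1v_2.
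$$
By \eqref{eq_B}, for $i\leq3$ we have over $p$
\begin{equation}\label{eq_lead}
\phi(E_{k-i})=\nu_iB_0\lambda^{4-i}+O(\lambda^{5-i}),\qquad (\nu_0,\nu_1,\nu_2,\nu_3)=(k,\,4,\,8-k,\,12-2k),
\end{equation}
with $B_0$ evaluated at $(p,0)$. So for $0\leq i<j\leq3$ and $r+i+j\leq7$, the first equation in \eqref{eq_str} gives at the normal point
$$
v_i\big(\phi_r(v_j)\big)-v_j\big(\phi_r(v_i)\big)=\phi_r([v_i,v_j])+\delta_{r+i+j,7}\,(j-i)\nu_i\nu_jB_0^2.\eqno{(r,i,j)}
$$

\begin{lemma}\label{lem_id}
At a normal point
\begin{align}
&v_0B_0=0,\quad 2v_0B_1=T_0B_0,\quad kv_1B_0=(k+4)v_0B_1&&\text{if }k\geq6,\label{id6}\\
&v_0B_2=T_0B_1&&\text{if }k\geq7,\label{id7}\\
&4v_0B_3=6T_0B_2+k(3k-8)B_0^2&&\text{if }k\geq8.\label{id8}
\end{align}
At all points and in every gauge
\begin{align}
&T_0B_1=T_1B_0&&\text{if }k\geq7,\label{alg7}\\
&2T_0(B_1^2-B_0B_2)=3k(k-4)B_0^3&&\text{if }k\geq8.\label{alg8}
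\end{align}
\end{lemma}
\begin{proof}
For $r\geq3$ we have $\phi_r=\bar\phi_r$ everywhere, so we may substitute \eqref{eq_B} in $(r,i,j)$. The equations $(3,0,1)$, $(3,0,2)$ and $(4,0,1)$ are \eqref{id6}. For $k\geq7$ we have
\begin{align*}
(3,0,3):&&3v_0B_2&=2T_0B_1+T_1B_0,\\
(3,1,2):&&2v_1B_1-v_2B_0&=2T_0B_1,\\
(4,0,2):&&(k+8)v_0B_2-kv_2B_0&=(k+4)T_0B_1,\\
(5,0,1):&&(2k+4)v_0B_2-2kv_1B_1&=0.
\end{align*}
The combination of the last three lines with coefficients $k,-1,1$ is $k-4$ times \eqref{id7}. The first line then gives \eqref{alg7}. For $k\geq8$ we have
\begin{align*}
(3,1,3):&&3v_1B_2-v_3B_0&=3T_0B_2+2T_1B_1+2(12-2k)B_0^2,\\
(4,0,3):&&(k+12)v_0B_3-kv_3B_0&=(k+8)T_0B_2+(k+4)T_1B_1+3k(12-2k)B_0^2,\\
(6,0,1):&&(3k+4)v_0B_3-3kv_1B_2&=4kB_0^2,\\
(4,1,2):&&(k+8)v_1B_2-(k+4)v_2B_1&=(k+8)T_0B_2+4(8-k)B_0^2,\\
(5,0,2):&&(k+4)v_0B_3-kv_2B_1&=(k+2)T_0B_2+k(8-k)B_0^2.
\end{align*}
The combination of the last three lines with coefficients $k+8,\,3k,\,-3(k+4)$ is $k-4$ times \eqref{id8}. The combination of the first three with coefficients $k,-1,1$ is $k-4$ times
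$$
2v_0B_3=2T_0B_2+T_1B_1+2kB_0^2.
$$
Comparing this with \eqref{id8} we get $2(T_1B_1-T_0B_2)=3k(k-4)B_0^2$. We multiply by $B_0$ and use \eqref{alg7} to obtain \eqref{alg8}.
\end{proof}

We also need the derivatives of $\eta$ along $M$. The definitions give $d\eta=-(\phi'+\eta\phi)'$. By \eqref{eq_lead}, at a normal point
\begin{equation}\label{eq_eta}
v_0\eta=v_0\eta'=0,\qquad v_0\eta''=-24kB_0,\qquad v_1\eta'=-24B_0,\qquad v_2\eta=-2(8-k)B_0.
\end{equation}

\section{Seventh order}\label{sec_7}

\begin{proposition}\label{prop_7}
If $k=6$ and $V_0(K)=V_2(K)=0$, then $V_1(K)=0$.
\end{proposition}
\begin{proof}
By \eqref{eq_U}, $U_2\equiv30(e_4-\eta e_5)$ modulo $e_6$. Thus $\psi_4=\eta\psi_5$ in every gauge. Since $B_0'=0$, this and \eqref{eq_rec} give
$$
2B_1=c_2=\eta B_0,\qquad c_1=\eta'B_0,\qquad 2c_0=\eta''B_0.
$$
Suppose that $B_0\neq0$ at some point. After a constant M\"obius transformation we have $\lambda=\eta=0$ there, so $B_1=0$. We make the point normal. Formulae \eqref{id6} and \eqref{eq_eta} give $v_0B_1=0$, hence $T_0=0$ and $v_1B_0=0$. They then give
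$$
v_2B_1=-2B_0^2,\qquad v_1c_1=-24B_0^2,\qquad v_0c_0=-72B_0^2.
$$
By Lemma \ref{lem_nf}, $\phi_4(v_2)-\phi_3(v_3)=c_1$ and $\phi_5(v_2)-\phi_4(v_3)=c_0$. We subtract $(3,1,3)$ from $(4,1,2)$, and $(4,0,3)$ from $(5,0,2)$, using the general form of $(r,i,j)$. The bracket terms vanish because $T_0=B_1=0$, and we get
$$
v_1c_1-10v_2B_1+4v_3B_0=8B_0^2,\qquad v_0c_0-12v_2B_1+6v_3B_0=24B_0^2.
$$
The first equation yields $v_3B_0=3B_0^2$ and the second $v_3B_0=12B_0^2$. This is a contradiction.
\end{proof}

\section{Eighth order}\label{sec_8}

\begin{proposition}\label{prop_8}
If $k=7$ and $V_0(K)=0$, then $V_1(K)=0$.
\end{proposition}
\begin{proof}
Suppose that $\psi_6=4B_0\neq0$ near a point $(p,0)$. Consider the change
$\lambda=\tilde\lambda/(1+\epsilon\tilde\lambda)$, $\tilde\omega=h(1+\epsilon\tilde\lambda)^7\omega$.
At $\lambda=0$ it preserves $\phi_3$, by Lemma \ref{lem_K}, and $\tilde\omega_6\equiv h(\omega_6+2\epsilon\omega_5)$ modulo $\omega_0,\ldots,\omega_4$. So we can achieve $\psi_6=1$ and $\psi_5=8B_1=0$ on $\lambda=0$. By \eqref{eq_BT} the same then holds for all $\lambda$. In this gauge $c_4=\frac34$ and $a_4=-\frac72$. Moreover $T_1=0$ by \eqref{alg7}, and $T_0'=0$.

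Let $D\xi=d\xi+\phi\wedge\xi'$ be the exterior derivative along the level sets of $t$. From \eqref{eq_str} we get
$$
D\omega_s=\sum_{i\leq s}\omega_i\wedge(i\phi_{s-i+1}+\chi_{s-i}),\qquad D\phi_2=-\phi_1\wedge\phi_2,\qquad D\phi_3=-2\phi_1\wedge\phi_3.
$$
We apply $D$ to the congruence $\phi_3\equiv\omega_6$ and obtain
$$
\omega_6\wedge(4\phi_1+\chi_0)+\omega_5\wedge(5\phi_2+\chi_1)\equiv0\mod\omega_0,\ldots,\omega_4.
$$
Put $w_m=\phi_2(e_m)$, $y_m=\chi_1(e_m)$ and $\sigma_m=(4\phi_1+\chi_0)(e_m)$. Evaluation on $(e_5,e_7)$ and $(e_5,e_6)$ gives $5w_7+y_7=0$ and $\sigma_5=5w_6+y_6$. Thus $T_0=7w_7+y_7=2w_7$, and $w_7'=0$. Since $w_m'=3\psi_m-mw_{m-1}$, we find in turn
$$
w_6=0,\qquad w_5=\tfrac12,\qquad w_4=0.
$$
Now $T_1=7w_6+y_6=0$ gives $y_6=\sigma_5=0$. Differentiating these two equations by \eqref{eq_der} we get $\chi_2(e_6)=3y_5$ and $5\sigma_4=8w_5+y_5$. Lemma \ref{lem_nf} gives
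$7w_5+y_5-\chi_2(e_6)=35c_4+6a_4=\frac{21}4$. Therefore
$$
y_5=-\tfrac78,\qquad \sigma_4=\tfrac58.
$$

Finally, we apply $D$ to the congruence $2\phi_2\equiv\omega_5+T_0\omega_7$ modulo $\omega_0,\ldots,\omega_3$, and evaluate on $(e_4,e_5)$. By \eqref{eq_tor} with $l=2$ and Lemma \ref{lem_nf}, $D\omega_7(e_4,e_5)=d\omega_7(e_4,e_5)=0$. What remains is
$$
-\phi_1(e_4)=4w_5+y_5-(5\phi_1+\chi_0)(e_4).
$$
Hence $\sigma_4=4w_5+y_5=\frac98$, a contradiction.
\end{proof}

\section{Ninth order}\label{sec_9}

\begin{proposition}\label{prop_9}
If $k=8$ and $V_0(K)=V_4(K)=0$, then $V_1(K)=0$.
\end{proposition}
\begin{proof}
Suppose that $B_0\neq0$ on an open set. By \eqref{alg8}, $T_0$ and $B_1^2-B_0B_2$ do not vanish there. At a normal point, \eqref{id6} and \eqref{id7} give $v_0(B_1^2-B_0B_2)=0$, so \eqref{alg8} implies $v_0T_0=0$. Thus at normal points $v_0$ acts on polynomials in $B_0,\ldots,B_3,T_0,\eta,\eta',\eta''$ as the derivation $\Delta$ that annihilates $B_0,T_0,\eta,\eta'$ and satisfies
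$$
\Delta B_1=\tfrac12T_0B_0,\quad \Delta B_2=T_0B_1,\quad \Delta B_3=\tfrac32T_0B_2+32B_0^2,\quad \Delta\eta''=-192B_0.
$$
By Lemma \ref{lem_normal}, if such a polynomial $\Phi$ vanishes on our open set in every gauge, then so does $\Delta\Phi$.

By \eqref{eq_U} and \eqref{eq_B}, the equation $V_4(K)=0$ has the form
$$
\Phi=B_3+q_1B_2+q_2B_1+q_3B_0=0,
$$
where $q_1,q_2$ are polynomials in $\eta,\eta'$, and $q_3$ is such a polynomial plus a constant multiple of $\eta''$. Consequently $0=\Delta^3\Phi=\frac34T_0^3B_0$, a contradiction.
\end{proof}

\section{General case}

\begin{proposition}\label{prop_gen}
If $k\geq9$ and $V_0(K)=0$, then $V_1(K)=0$.
\end{proposition}
\begin{proof}
Suppose that $B_0\neq0$ on an open set, and put $Q=B_1^2-B_0B_2$. By \eqref{alg8}, $T_0Q\neq0$. Formulae \eqref{eq_BT} and \eqref{alg7} give
$$
\frac{T_0'}{T_0}=-(k-2)\frac{B_1}{B_0},\qquad \frac{B_0'}{B_0}=-(k-6)\frac{B_1}{B_0},\qquad Q'=(k-8)(B_0B_3-B_1B_2).
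$$
So the logarithmic derivative of \eqref{alg8} reads $(k-8)J=0$, where
$$
J=B_0^2B_3-3B_0B_1B_2+2B_1^3.
$$
Hence $J$ vanishes on the open set in every gauge. But at a normal point \eqref{id6}--\eqref{id8} give $4v_0J=k(3k-8)B_0^4\neq0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
Let $(F)$ be an ODE of order $k+1\geq5$ satisfying the W\"unschmann condition. The following conditions are equivalent.
\begin{enumerate}
\item $(F)$ admits a totally geodesic paraconformal connection.
\item $V_0(K)=V_{k-4}(K)=0$.
\item $K$ depends on $t,x_0,x_1,x_2,x_3$ only.
\item The hypersurfaces of $(F)$ are leaves of a Veronese web that defines the canonical paraconformal structure.
\item $(F)$ is point equivalent to an equation with $K=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 1 and 3 are equivalent by Theorem \ref{thm_conj}, and 3 implies 2 by Lemma \ref{lem_K}. Assume 2. If $k\geq6$, then $V_1(K)=0$ by one of Propositions \ref{prop_7}, \ref{prop_8}, \ref{prop_9} and \ref{prop_gen}. So for every $k\geq4$, Proposition \ref{prop_lin} shows that $K$ has order at most $4$. Then $V_{k-4}(K)$ is a non-zero multiple of $\psi_4$, and 3 follows.

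Condition 1 implies 4 by Theorem \ref{thm_rigid}. Assume 4, and let $\lambda$ be the parameter of the web. It is constant on each hypersurface of $(F)$, so it is a function of $(t,x_0)$. As $X_F(\lambda)\neq0$, a point transformation makes it the independent variable, and then $K=0$ by \eqref{eq_schwarz}. Finally, 5 implies 1 by Theorem \ref{thm_conj}, because condition 1 is point invariant.
\end{proof}

\section{Veronese webs}\label{sec_webs}
Fix distinct numbers $\lambda_0,\ldots,\lambda_{k+1}$. By \cite[Theorem 11.1]{K}, the structures of Veronese type are exactly those that can be written, in some coordinates $z_0,\ldots,z_k$, as
\begin{equation}\label{eq_web}
\omega=\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)\prod_{j\leq k,\ j\neq i}(\lambda-\lambda_j)\,u_{z_i}dz_i,
\end{equation}
where all $u_{z_i}$ are non-zero and
\begin{equation}\label{eq_hirota}
\sum_{cycl(i,j,l)}(\lambda_i-\lambda_j)(\lambda_{k+1}-\lambda_l)\,u_{z_iz_j}u_{z_l}=0,\qquad 0\leq i<j<l\leq k.
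\end{equation}
Theorem \ref{thm_rigid} turns this family of examples into a classification.

\begin{corollary}\label{cor_hirota}
Every totally geodesic paraconformal structure of dimension at least five is given by \eqref{eq_web} for a solution of the Hirota system \eqref{eq_hirota}.
\end{corollary}

A structure can be of Veronese type even if the hypersurfaces of $(F)$ are not the leaves of the web. The next theorem says when this happens.

\begin{theorem}\label{thm_contact}
Let $(F)$ be an ODE of order $k+1\geq6$ satisfying the W\"unschmann condition. The following conditions are equivalent.
\begin{enumerate}
\item The canonical paraconformal structure is of Veronese type.
\item $(F)$ is contact equivalent to an equation with $K=0$.
\item $K$ has order at most $4$.
\item $V_0(K)=0$ and, if $k=6$ or $k=8$, also $V_1(K)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 3 and 4 are equivalent by Propositions \ref{prop_lin}, \ref{prop_8} and \ref{prop_gen}. Condition 2 implies 1 by Theorem \ref{thm_main}, since contact transformations preserve the canonical structure.

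Assume 1 and choose a gauge with $\omega\wedge d\omega=0$. By \eqref{eq_str}, $\phi$ is a combination of $\omega$ and $\omega'$, which gives 3. Moreover, $\omega$ is proportional to $d\tilde x$ for a function $\tilde x(p,\lambda)$. This function is the general solution of an ODE with the independent variable $\lambda$ and with $K=0$. In the coordinates $(p,\lambda)$ the two equations have the same solution curves and the same contact system $\omega_0,\ldots,\omega_{k-1}$. This gives 2.

It remains to deduce 1 from 3. Let $\Gamma$ be the form \eqref{eq_Gamma}. A non-zero combination of $\omega$ and $\omega'$ has a non-zero third derivative. So $\Gamma$ is the only quadratic form congruent to $\phi$ modulo $\omega,\omega'$, and the equation $d\lambda=\Gamma$ does not depend on the gauge. By \eqref{eq_str} and Lemma \ref{lem_flat}, it is enough to prove that its curvature $R$ vanishes.

The forms $d\lambda-\Gamma,\omega,\omega'$ span the integrable system $dt,dx_0,dx_1$ on the jet space. Hence $R=\omega'\wedge H+\omega\wedge G$ for some one-forms $H,G$. As in \eqref{eq_tor}, for each integer $N$
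$$
R_{m+n-N}(e_m,e_n)=\langle m,n\rangle,\qquad\text{where}\quad f_m=H_{m-N+1}(e_m),\quad g_m=G_{m-N}(e_m).
$$
Here $f_m=0$ for $m\leq N-2$ and $g_m=0$ for $m\leq N-1$, so only $N\leq k+1$ matters. Since $R$ is quadratic, Lemma \ref{lem_alg} applies with $l=N+2-k$. Thus \eqref{eq_triv} holds for $m\geq N+4-k$.

\emph{The case $k\geq6$.} If $N\leq2$, then \eqref{eq_triv} holds for all $m$. If $N\geq3$, then $g_{N-1}=g_{N-2}=f_{N-2}=0$ forces $a=\tau=c=0$. In both cases all $\langle m,n\rangle$ vanish, so $R=0$.

\emph{The case $k=5$.} The values $N\leq1$ contribute nothing. For $2\leq N\leq6$, the equation $g_{N-1}=0$ and the relation of Lemma \ref{lem_alg} for $m=N-2$ give $\tau=-(N-1)a$ and $5(N-2)c+4a=0$. Write $c=-4\rho_N$. Then
$$
\langle m,n\rangle=\rho_N\big(5(N-2)(m+n-N+1)-4mn\big)\qquad\text{for }m\leq N-2<n,
$$
and $\langle m,n\rangle=0$ for all other $m<n$. The expression vanishes for $N=2$ and $N=6$. With the notation $\omega_{mn}=\omega_m\wedge\omega_n$ we obtain
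\begin{align*}
R_2&=\rho_5(5\omega_{25}-3\omega_{34})+\rho_4(10\omega_{15}-2\omega_{24})+\rho_3(15\omega_{05}-\omega_{14}),\\
R_1&=\rho_5(10\omega_{15}-2\omega_{24})+\rho_4(20\omega_{05}+4\omega_{14}-4\omega_{23})+\rho_3(10\omega_{04}-2\omega_{13}),\\
R_0&=\rho_5(15\omega_{05}-\omega_{14})+\rho_4(10\omega_{04}-2\omega_{13})+\rho_3(5\omega_{03}-3\omega_{12}).
\end{align*}
From $R_2'=0$ we get $\rho_5'=-2\rho_4$, $\rho_4'=-\rho_3$ and $\rho_3'=0$. From \eqref{eq_rec0} and \eqref{eq_der} we get $\tau_l'=-(l-1)\tau_{l-1}$ for $l\leq4$. Put $\beta=\chi_0-\bar\chi_0$. Formula \eqref{eq_tor}, Lemma \ref{lem_nf} and Proposition \ref{prop_lin} give
\begin{multline}\label{eq_str5}
d\omega_s=(s+1)\omega_{s+1}\wedge\Gamma_0+\omega_s\wedge(s\Gamma_1+\beta)+(s-6)\omega_{s-1}\wedge\Gamma_2\\
+\sum_{m\leq s<n}\tau_{m+n-s}\,\omega_{mn}.
\end{multline}

At a normal point all $\Gamma_r$ and $\beta$ vanish, and therefore $dR_r=0$. We evaluate $dR_2$ on $(e_1,e_4,e_5)$ and $(e_2,e_3,e_5)$, and $dR_1$ on $(e_0,e_4,e_5)$ and $(e_1,e_3,e_5)$. With $P=\rho_5\tau_3$ and $S=\rho_4\tau_4$, the results are
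\begin{align*}
e_5\rho_3+10e_4\rho_4&=8P+12S,& 5e_3\rho_5&=2P+2S,\\
20e_4\rho_4-10e_5\rho_3&=12P+16S,& 2e_5\rho_3+10e_3\rho_5&=10P.
\end{align*}
The left column gives $3e_5\rho_3=P+2S$ and the right column gives $e_5\rho_3=3P-2S$. Hence $P=S$. The change of gauge in Lemma \ref{lem_normal} preserves $R$ over $p$, so $P=S$ holds everywhere and in every gauge. This identity and its first three $\lambda$-derivatives read
\begin{equation}\label{eq_rho}
\rho_5\tau_3=\rho_4\tau_4,\quad 2\rho_5\tau_2=\rho_3\tau_4+\rho_4\tau_3,\quad \rho_5\tau_1+\rho_4\tau_2=2\rho_3\tau_3,\quad \rho_4\tau_1=\rho_3\tau_2.
\end{equation}

Suppose that $R\neq0$. Then $\rho_5$ is not identically zero, and we may assume that $\rho_5\neq0$ on $\lambda=0$. From now on we work at $\lambda=0$. There the change $\lambda=\tilde\lambda/(1+\epsilon\tilde\lambda)$, $\tilde\omega=(1+\epsilon\tilde\lambda)^5\omega$ preserves
$$
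R_0\equiv-\omega_1\wedge(\rho_5\omega_4+2\rho_4\omega_3+3\rho_3\omega_2)\mod\omega_0,
$$
and $\tilde\omega_4\equiv\omega_4+2\epsilon\omega_3$ modulo $\omega_0,\omega_1,\omega_2$. Taking $\epsilon=\rho_4/\rho_5$ we achieve $\rho_4=0$. Then \eqref{eq_rho} gives $\tau_3=\tau_1=0$ and $2\rho_5\tau_2^2=\rho_3\tau_2\tau_4=0$, so $\tau_2=0$. Now we differentiate \eqref{eq_str5} for $s=3$ and reduce modulo $\omega_1,\omega_2,\omega_3$. We have $d\omega_2\equiv0$, $d\omega_3\equiv4\omega_4\wedge\Gamma_0$ and $d\omega_4\equiv5\omega_5\wedge\Gamma_0+\omega_4\wedge(4\Gamma_1+\beta)$. Therefore
$$
0\equiv-4\omega_4\wedge(d\Gamma_0+\Gamma_0\wedge\Gamma_1)=-4\omega_4\wedge R_0\equiv60\rho_5\,\omega_0\wedge\omega_4\wedge\omega_5.
$$
This contradiction completes the proof.
\end{proof}

\section{Examples}\label{sec_ex}

\paragraph{The second equation in \eqref{eq_new}.}
Let $k\geq5$ and consider the Legendre transform of the trivial equation. Its solutions are the curves $t=P'(\lambda)$, $x=\lambda P'(\lambda)-P(\lambda)$, where $P$ is a polynomial of degree at most $k$ and $P''>0$. Here $\omega=dP$ and $\phi=-\omega'/P''$, so $K$ has order exactly $4$. Thus $V_i(K)=0$ for all $i<k-4$, while $V_{k-4}(K)\neq0$. The second equation can therefore never be omitted.

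\paragraph{The first equation in \eqref{eq_new}.}
Consider the curves
\begin{equation}\label{eq_sqrt}
t=s+\lambda^2,\qquad x=\sum_{j=0}^{k-1}u_j\lambda^j,\qquad\lambda>0,
\end{equation}
with parameters $s,u_0,\ldots,u_{k-1}$, where $u_1\neq0$. Condition \eqref{eq_wun} holds with
$$
\omega=2\sum\lambda^{j+1}du_j-\Big(\sum ju_j\lambda^{j-1}\Big)ds,\qquad \phi=-\frac{ds}{2\lambda}.
$$
We have $-u_1ds=\omega|_{\lambda=0}=\sum(-\lambda)^j\omega_j$. So $V_0(s)$ equals $(t-s)^{3k/4}$ times a non-zero function on $M$, and $V_j(s)=\partial_t^jV_0(s)$. By \eqref{eq_schwarz}, $K$ is a non-zero constant multiple of $(t-s)^{-2}$. Hence $V_0(K)\neq0$ for every $k$, while $V_{k-4}(K)=0$ for $k=20,24,28,\ldots$ So the first equation cannot be omitted in general. We have not determined whether it can be omitted for some particular $k\geq5$.

\paragraph{Dimension four.}
For $k=3$ the family \eqref{eq_sqrt} admits a totally geodesic connection, because
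$$
\Gamma=\phi-\frac{\omega}{2u_1\lambda}=-\frac1{u_1}\big(du_0-u_2ds+\lambda du_1+\lambda^2du_2\big)
$$
is quadratic. This is the only quadratic form congruent to $\phi$ modulo $\omega$. If the hypersurfaces were the leaves of a Veronese web, its curvature would vanish. But $R_2=2u_1^{-2}du_1\wedge du_2$. Thus the bound on the dimension in Theorem \ref{thm_rigid} is optimal.

\paragraph{Orders seven and nine.}
We use Legendrian rational cubics and quartics. The cubics give the classical equation of order seven with ten contact symmetries, see \cite{DG,KT}. Examples of higher order are discussed in \cite{GN}, and we do not claim that the equation of the quartics is new.

The polynomials $W$ of degree at most two in $t$, $x_1$ and $q=tx_1-2x_0$ are the generating functions of the algebra $\mathfrak{sp}(4,\R)$ of contact symmetries of $x'''=0$. The corresponding vector field $\xi$ satisfies $(dx_0-x_1dt)(\xi)=W$ and $\xi(t)=-\partial_1W$. Let $n=3$ or $n=4$, put $k=2n$, and let $\gamma$ be the curve $t=\lambda>0$, $x=\lambda^n$. On $\gamma$ we have $x_1=n\lambda^{n-1}$ and $q=(n-2)\lambda^n$. So the restrictions $W|_\gamma$ fill the space of polynomials of degree at most $k$. Moreover $W|_\gamma=0$ exactly when $\xi$ is tangent to $\gamma$. Hence the local orbit $M$ of $\gamma$ has dimension $k+1$ and satisfies \eqref{eq_wun}.

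We parametrise the curves of the orbit by means of a local section of the group over $M$. At $\gamma$ we then have $\omega(\xi)=W|_\gamma$ and $\phi(\xi)=\partial_1W|_\gamma$. We choose the section so that $E_{k-2},E_{k-1},E_k$ correspond to multiples of $x_1^2,x_1q,q^2$, and the other $E_m$ to functions at most linear in $x_1,q$. For these other $m$ the polynomial $\phi(E_m)$ has degree at most two, whereas
$$
\phi(E_{k-2})=\frac2n\lambda^{n-1},\qquad \phi(E_{k-1})=\frac{2n-2}{n(n-2)}\lambda^n,\qquad \phi(E_k)=\frac2{n-2}\lambda^{n+1}.
$$
Since $e_m=\sum_j\binom mj(-\lambda)^{m-j}E_j$, we find
\begin{align*}
k=6:&\qquad\psi_6=8\lambda-8\lambda=0,&&\psi_5=\tfrac43,\\
k=8:&\qquad\psi_8=(10-24+14)\lambda^2=0,&&\psi_7=-\tfrac12\lambda.
\end{align*}
By \eqref{eq_str}, $\omega$ determines $\phi$ modulo $\omega,\omega'$, and so it determines $\psi_m$ for $m\geq5$. The conditions $\psi_k=0$ and $\psi_{k-1}\neq0$ are therefore contact invariant, and by homogeneity they hold along all solutions near $\gamma$. Thus $V_0(K)=0$ and $V_1(K)\neq0$. Neither exception in Theorem \ref{thm_contact} can be removed.

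\paragraph{Conics.}
Smooth complex conics have normal bundle $O(4)$, and their equation is given by $F=5x_3x_4/x_2-\frac{40}9x_3^3/x_2^2$. Formula \eqref{eq_K} gives $\partial_4K=-5/x_2\neq0$. Hence the twistor construction discussed in \cite[Section 5]{K} does not always produce a totally geodesic connection that is also paraconformal.

\end{document}
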